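\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\tr}{tr}

\title{\bf\Large Periodic Rosen continued fractions\\ and arithmetic progressions of closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We use a family of periodic Rosen continued fractions to show that every cusped hyperbolic manifold of finite volume, arithmetic or not, has primitive closed geodesics of lengths $\ell,2\ell,3\ell,\dotsc$ for some $\ell>0$. The cusp is needed: the closed surfaces with an infinite arithmetic progression of primitive lengths are dense in Teichm\"uller space, but have measure zero.
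\end{abstract}

\section{Introduction}

Rosen \cite{Ro} devised his continued fractions to describe the elements of Hecke groups and their fixed points. Finite expansions correspond to cusps, and have been studied in \cite{ArSc,Le,ShWa}, among other places. Periodic expansions correspond to closed geodesics \cite{ScSh}. Only three Hecke groups are arithmetic, and for the others little is known about which quadratic irrationals are periodic, or about how the lengths of closed geodesics are related to one another. In this paper we show that a pattern previously found in arithmetic groups, and recently in one non-arithmetic Hecke group, is caused by the cusp. It occurs in every Hecke group, and indeed on every cusped hyperbolic manifold.

For an integer $q\geq 3$, let $\lambda_q=2\cos(\pi/q)$. The \emph{Hecke group} $G_q$ is generated by $\sigma(z)=-1/z$ and $\tau(z)=z+\lambda_q$. A \emph{Rosen continued fraction} is an expression
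\[
[b_1,b_2,\dotsc]_q=b_1\lambda_q+\cfrac{-1}{b_2\lambda_q+\cfrac{-1}{b_3\lambda_q+\dotsb}}
\]
with integer coefficients $b_i$; a bar denotes a repeating block. Following Short and Walker \cite{ShWa}, we call it \emph{geodesic} if each truncation is a shortest possible expansion of its value. We write $2^{[d]}$ for a run of $d$ twos, and likewise $1^{[d]}$.

For $n\geq 1$, let $\mathbf b_n$ be the sequence of length $4n$ obtained from
\begin{equation}\label{eq:seq}
4,\ 2^{[2n-2]},\ 1,\ 4,\ 1,\ 2^{[2n-2]}
\end{equation}
by attaching the signs $+,+,-,-,+,+,-,-,\dotsc$. Thus
\[
\mathbf b_1=(4,1,-4,-1)\quad\text{and}\quad \mathbf b_2=(4,2,-2,-1,4,1,-2,-2).
\]
These sequences are due to Winsor \cite{Wi}. They make up two of the families with which he proved that $G_{18}$ has infinitely many orbits of hyperbolic fixed points in $\lambda_{18}\mathbb Q(\lambda_{18}^2)$. He established the necessary trace identities by computer calculations in that number field. Our starting point is that, for these sequences, the identity holds for any two parabolic matrices whatsoever.

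Wilson \cite{Wil} and McMullen \cite{Mc} constructed infinitely many periodic integer continued fractions with bounded coefficients in a fixed real quadratic field (see also Mercat \cite{Me}). The identity gives a counterpart for Rosen continued fractions.

\begin{theorem}\label{thm:rosen}
Let $q\geq 4$. The continued fractions $[\overline{\mathbf b_n}]_q$, for $n=1,2,\dotsc$, are geodesic. Their values lie in distinct orbits of $G_q$, and all belong to the field $\mathbb Q\bigl(\lambda_q,\sqrt{1+4\lambda_q^4}\,\bigr)$.
\end{theorem}

Our main results concern lengths. Let $\Gamma$ be a discrete group of isometries of hyperbolic space $\mathbb H^d$, and write $\ell(g)$ for the translation length of $g$. A loxodromic element $g$ of $\Gamma$ is \emph{primitive} if no loxodromic element of $\Gamma$ with the same axis has smaller translation length, and then $\ell(g)$ is a \emph{primitive length} of $\Gamma$. On a manifold, these are the lengths of those closed geodesics that are not iterates of shorter ones.

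Lafont and McReynolds \cite{LaMc} proved that the primitive lengths of non-compact arithmetic hyperbolic surfaces and $3$-manifolds contain arbitrarily long arithmetic progressions, whereas those of a generic negatively curved metric do not. They suggested using progressions to characterise arithmeticity. Miller \cite{Mi} extended their existence theorem to arithmetic locally symmetric spaces of classical type. These constructions depend on arithmetic groups, and give finite progressions. The next theorem needs no arithmetic hypothesis, and gives a complete infinite progression.

\begin{theorem}\label{thm:cusp}
Let $\Gamma$ be either a non-elementary discrete subgroup of $\mathrm{PSL}_2(\mathbb C)$ that contains a parabolic element, or a non-uniform lattice in the isometry group of $\mathbb H^d$, where $d\geq 2$. Then there is a number $\ell>0$ such that $n\ell$ is a primitive length of $\Gamma$ for every positive integer $n$.
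\end{theorem}

So, on any cusped hyperbolic manifold, some closed geodesic has the property that each of its iterates is exactly as long as a primitive closed geodesic. In particular, the existence of progressions says nothing about whether such a manifold is arithmetic. (We do not address the stronger condition, also considered in \cite{LaMc}, that every primitive length occurs in progressions.)

The best known coincidences of lengths that hold on all hyperbolic surfaces are the unbounded multiplicities of Horowitz \cite{Ho} and Randol \cite{Ra}. They also come from trace identities, and they occur on closed surfaces too. Our third theorem shows that progressions behave differently. All our progressions have non-zero common difference.

\begin{theorem}\label{thm:closed}
In the Teichm\"uller space of a closed orientable surface of genus at least two, the surfaces whose primitive lengths contain an infinite arithmetic progression form a dense set. This set lies in a countable union of proper real-analytic subsets, so it is meagre and has measure zero.
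\end{theorem}

\begin{corollary}
An orientable surface of finite type and negative Euler characteristic has an infinite arithmetic progression of primitive lengths in every one of its complete finite-area hyperbolic metrics if and only if it has a puncture.
\end{corollary}

Sections~\ref{sec:identity} to~\ref{sec:cusps} deal with groups that have cusps, and are elementary. Sections~\ref{sec:dense} to~\ref{sec:null} deal with closed surfaces; the one deep result used there is the equidistribution of points of small height. In Section~\ref{sec:theta} we return to Hecke groups.

\section{A trace identity}\label{sec:identity}

Let $x$ and $y$ be complex numbers, and let
\[
A=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad B=\begin{pmatrix}1&0\\y&1\end{pmatrix}.
\]
The matrix $B^jA^{-k}B^{-j}$ has trace $2$ and lower-left entry $kj^2xy^2$, so
\begin{equation}\label{eq:comm}
\tr(A^iB^jA^{-k}B^{-j})=2+ikj^2x^2y^2 .
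\end{equation}
Writing $\mathbf b_n=(b_1,\dots,b_{4n})$, we define
\[
W_n=A^{b_1}B^{b_2}\dotsb A^{b_{4n-1}}B^{b_{4n}}\quad\text{and}\quad H=A^2B^2A^{-2}B^{-2}.
\]

\begin{theorem}\label{thm:identity}
For all $x$ and $y$, and all $n\geq 1$, we have $\tr W_n=\tr H^n$.
\end{theorem}

As in \cite{Wi}, we reduce the identity to three consecutive values of $n$. With the values $-1$, $0$, and $1$, almost no calculation is left.

\begin{proof}
Let $J=\operatorname{diag}(1,-1)$, so that $JAJ=A^{-1}$ and $JBJ=B^{-1}$. Put
\[
G=A^2B^2J\quad\text{and}\quad D=BA^4B^{-1}A^{-2}.
\]
Then $G^2=H$ and $GDG=A^2BA^{-4}B^{-1}=(A^2BJ)(A^4BJ)$. Because of the pattern of signs in $\mathbf b_n$, the matrix $W_n$ is the product of the $2n$ factors $A^{|b_{2j-1}|}B^{|b_{2j}|}J$. Hence
\[
W_n=A^2G^{n-1}(A^2BJ)(A^4BJ)G^{n-1}=A^2G^nDG^n .
\]
Use the last expression to define $W_n$ for every integer $n$. Then $W_0$ is conjugate to $A^4$, we have $W_1=A^4BA^{-4}B^{-1}$, and
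\[
W_{-1}=A^2B^2\,(A^2B^{-1}A^{-4}BA^2)\,B^{-2}A^{-2}
\]
is conjugate to $A^4B^{-1}A^{-4}B$. By \eqref{eq:comm},
\[
\tr W_0=2=\tr H^0\quad\text{and}\quad \tr W_{\pm1}=2+16x^2y^2=\tr H^{\pm1}.
\]
The matrix $G$ has trace $4xy$ and determinant $-1$; let its eigenvalues be $\eta$ and $-1/\eta$. By continuity we may assume that they are distinct. Then $\tr W_n$ and $\tr H^n$ are both linear combinations of $\eta^{2n}$, $(-1)^n$, and $\eta^{-2n}$, so they satisfy the same linear recurrence of order three. As they agree at three consecutive integers, they agree at all integers.
\end{proof}

For example, if $x=y=1$ then $\tr H=18$ and $\tr W_2=322=18^2-2$.

\section{Proof of Theorem~\ref{thm:rosen}}\label{sec:rosen}

Short and Walker \cite[Theorems~1.3 and~7.1]{ShWa} characterise geodesic Rosen continued fractions by a list of forbidden blocks. For $q\geq 4$, each forbidden block contains a $0$, or one of the pairs $\pm(1,1)$, or three consecutive terms of the same sign. The periodic sequence with period $\mathbf b_n$ contains none of these, so $[\overline{\mathbf b_n}]_q$ is geodesic. It therefore converges \cite[Corollary~9.2]{ShWa}; call its value $\xi_n$.

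Take $x=\lambda_q$ and $y=-\lambda_q$. Then $A$ and $B$ represent $\tau$ and $\sigma\tau\sigma$, so $W_n$ represents $\tau^{b_1}\sigma\dotsb\tau^{b_{4n}}\sigma$. By Theorem~\ref{thm:identity}, its eigenvalues are $\eta^{\pm 2n}$, where
\[
\eta=2\lambda_q^2+\sqrt{1+4\lambda_q^4}.
\]
Since $\xi_n$ is a fixed point of $W_n$, it lies in $\mathbb Q(\lambda_q,\eta)$, which is the field in the theorem.

Next we show that $W_n$ is not a proper power in $G_q$. This group is the free product of the cyclic groups generated by $\sigma$, of order $2$, and $\rho=\tau\sigma$, of order $q$. For $i,j\geq 1$,
\begin{align*}
\tau^i\sigma\tau^j\sigma&=(\rho\sigma)^{i-1}\rho^2(\sigma\rho)^{j-1},\\
\tau^{-i}\sigma\tau^{-j}\sigma&=\sigma(\rho^{-1}\sigma)^{i-1}\rho^{-2}(\sigma\rho^{-1})^{j-1}\sigma.
\end{align*}
Positive and negative pairs alternate in $\mathbf b_n$. So $W_n$ is a cyclically reduced word $\rho^{e_1}\sigma\dotsb\rho^{e_k}\sigma$, in which each pair $\pm(i,j)$ contributes the exponents $\pm(1^{[i-1]},2,1^{[j-1]})$. If $W_n$ were a proper power, then $e_1,\dots,e_k$, taken modulo $q$, would be a repetition of a shorter block. But $q\geq 4$, so $1$ is not congruent to $-1$ or $\pm2$. It follows that the cyclic sequence of exponents contains the string $1,1,1,2,1$ exactly once if $n\geq 2$, and the string $1,1,1$ exactly once if $n=1$. Hence it is not a repetition.

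The stabiliser of a hyperbolic fixed point in a Fuchsian group is infinite cyclic, so $W_n$ generates the stabiliser of $\xi_n$. If $\xi_m$ and $\xi_n$ lie in the same orbit, then $W_m$ is conjugate to $W_n^{\pm1}$, and comparing traces gives $m=n$.\qed

\section{Excursions into cusps}\label{sec:cusps}

In a general group $\Gamma$ we have no normal form with which to recognise primitive elements. Instead we recover the coefficients of a continued fraction from the depths of the excursions that the corresponding geodesic makes into a cusp.

Let $\Gamma$ be as in Theorem~\ref{thm:cusp}, acting on the upper half-space with boundary $\mathbb R^{d-1}\cup\{\infty\}$. After conjugation, $\Gamma$ contains a Euclidean translation $\alpha$ (for lattices this follows from Bieberbach's theorem) and an element $\gamma$ with $\gamma(\infty)=0$. Let $\beta=\gamma\alpha\gamma^{-1}$, and let $\iota$ be inversion in the unit sphere. As $\iota\gamma$ is a similarity, $\iota\beta\iota$ is also a translation. Choose a plane through $0$ that contains both translation vectors, and identify it with $\mathbb C$ (if $d=2$, use $\mathbb R$). Then $\alpha$ and $\beta$ preserve the hyperbolic subspace above this plane, on which they act as
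\[
\begin{pmatrix}1&x_0\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\y_0&1\end{pmatrix}.
\]
After a dilation we can assume that $|x_0|=|y_0|$.

There is an open horoball $\mathcal B$, consisting of the points above some height $h_0\geq 1$, whose images under $\Gamma$ are pairwise equal or disjoint. (This follows from Shimizu's lemma in the first case of the theorem, and from the thick--thin decomposition in the second.) The horoball $\iota\gamma(\mathcal B)$ is equal to $\mathcal B$, because the similarity $\iota\gamma$ conjugates $\alpha$ to a translation of the same length. Define the \emph{depth} of a point to be its distance from the complement of $\bigcup_{g\in\Gamma}g(\mathcal B)$. Depth is invariant under $\Gamma$.

Let $A=\alpha^N$ and $B=\beta^N$, so that $x=Nx_0$ and $y=Ny_0$.

\begin{lemma}\label{lem:depth}
The following holds if $N$ is large enough. Let $c_1,\dots,c_{2k}$ be integers with $1\leq|c_i|\leq 16$, and suppose that $|c_1|,\dots,|c_{2k}|$ is not a repetition of a shorter block. Then $W=A^{c_1}B^{c_2}\dotsb A^{c_{2k-1}}B^{c_{2k}}$ is a primitive loxodromic element of $\Gamma$.
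\end{lemma}

\begin{proof}
Extend $c_i$ periodically to all integers $i$. Let $C_i$ be $A^{c_i}$ for odd $i$ and $B^{c_i}$ for even $i$, and define $g_i$ by $g_0=I$ and $g_i=g_{i-1}C_i$. Let $\varepsilon=1/(|x|-1)$, which is small. For each non-zero integer $c$, the map $A^c$ sends $\{|z|\leq 1\}$ into $\{|z|\geq 1/\varepsilon\}$, and $B^c$ sends $\{|z|\geq 1\}$ into $\{|z|\leq\varepsilon\}$.

Suppose that $i$ is odd. Then $g_{i-1}^{-1}Wg_{i-1}=C_i\dotsb C_{i+2k-1}$ maps $\{|z|\geq 1\}$ into $\{|z-c_ix|\leq\varepsilon\}$, and its inverse maps $\{|z|\leq 1\}$ into $\{|z|\leq\varepsilon\}$. So $W$ is loxodromic. If $L$ is its axis, then $g_{i-1}^{-1}(L)$ is a semicircle running from within $\varepsilon$ of $0$ to within $\varepsilon$ of $c_ix$.

Let $o$ be the point at height $1$ above $0$, and let $o_j$ be the point of $L$ nearest to $g_j(o)$. The semicircle passes within distance $1$ of $o$, rises to a height within $\varepsilon$ of $|c_ix|/2$, and then passes within distance $1$ of $C_i(o)$. The arc that corresponds to $[o_{i-1},o_i]$ therefore has height at least $1/e$ throughout, and its points outside $\mathcal B$ have depth at most $1+\log h_0$. Consequently, on $[o_{i-1},o_i]$ the depth has exactly one local maximum of value greater than $1+\log h_0$, and that value is
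\begin{equation}\label{eq:depth}
\log|c_i|+\log\frac{|x|}{2h_0}+O(\varepsilon^2).
\end{equation}
The same conclusion holds for even $i$, as we see by applying $\iota$, which fixes $o$.

The segments $[o_{i-1},o_i]$ partition $L$, in order. Any element of $\Gamma$ that translates along $L$ preserves depth, so it shifts these maxima by some number $j$ of places. For large $N$, independently of $W$, the value \eqref{eq:depth} determines $|c_i|$. Hence $|c_{i+j}|=|c_i|$ for all $i$, so $2k$ divides $j$, and the translation length of the element is a multiple of $\ell(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cusp}]
Fix $N$ as in Lemma~\ref{lem:depth}. The lemma shows that $ABA^{-16}B^{-1}$ is primitive; let $\ell$ be its translation length. By \eqref{eq:comm} it has the same trace as $H$, so $\ell(H)=\ell$. For $n\geq 2$, the sequence \eqref{eq:seq}, read cyclically, contains $1,4,1$ exactly once, so $W_n$ is primitive too. Theorem~\ref{thm:identity} gives $\ell(W_n)=\ell(H^n)=n\ell$.
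\end{proof}

\section{Proof of Theorem~\ref{thm:closed}: part I}\label{sec:dense}

In this section we prove the density assertion. The words $W_n$ have the form $f_1h^nf_2h^n$, and words of similar shape are used in \cite{Mc,Me}. The next lemma shows that two equations are enough to make such words yield a progression. We then solve the equations by deforming the surface.

\begin{lemma}\label{lem:criterion}
Let $h$, $f_1$, and $f_2$ belong to a torsion-free cocompact Fuchsian group $\Gamma$, and suppose that they are represented, with respect to some basis, by the matrices
\[
h=\begin{pmatrix}\eta&0\\0&1/\eta\end{pmatrix},\qquad f_j=\begin{pmatrix}a_j&b_j\\c_j&d_j\end{pmatrix}
\]
in $\mathrm{SL}_2(\mathbb R)$, where $|\eta|>1$. Suppose that
\[
0<a_1d_1<1,\qquad a_1d_1a_2d_2=1,\qquad |b_1c_2|=|c_1b_2|.
\]
Then, for all large $n$, the element $w=f_1h^nf_2h^n$ is primitive and $\ell(w)=2\log|a_1a_2|+2n\ell(h)$.
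\end{lemma}

\begin{proof}
We have $b_1c_1<0<b_2c_2$, so $b_1c_2+c_1b_2=0$. Therefore
\[
\tr w=a_1a_2\eta^{2n}+b_1c_2+c_1b_2+d_1d_2\eta^{-2n}=a_1a_2\eta^{2n}+(a_1a_2\eta^{2n})^{-1},
\]
which gives the length.

Let $L$ be the axis of $w$, let $\mathcal A$ be the axis of $h$, and fix a point $o$ on $\mathcal A$. Define $\mathcal A_{2k}=w^k(\mathcal A)$ and $\mathcal A_{2k+1}=w^kf_1(\mathcal A)=w^kf_1h^n(\mathcal A)$. The ratio of the end points of $f_j(\mathcal A)$ is $a_jd_j/(b_jc_j)$, so $f_1(\mathcal A)$ crosses $\mathcal A$, whereas $f_2(\mathcal A)$ is disjoint from $\mathcal A$. Hence $\mathcal A_k$ and $\mathcal A_{k+1}$ are distinct, and cross if and only if $k$ is even.

As $n\to\infty$, the fixed points of $w$ tend to $0$ and $a_1/c_1$, and those of its conjugate $f_2h^nf_1h^n$ tend to $0$ and $a_2/c_2$. So the points $w^k(o)$ and $w^kf_1h^n(o)$ lie at bounded distance from $L$. Their projections divide $L$ into consecutive segments $I_k$ of length $n\ell(h)+O(1)$, with $I_k$ in the $R$-neighbourhood of $\mathcal A_k$, where $R$ does not depend on $n$.

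Up to the action of $\Gamma$, only finitely many pairs of images of $\mathcal A$ come within $2R$ of one another, and distinct images have no common end point. So there is a constant $R'$ such that no geodesic segment of length $R'$ lies in the $R$-neighbourhoods of two distinct images. For large $n$, then, the lines $\mathcal A_k$ are distinct, and they are precisely the images of $\mathcal A$ whose $R$-neighbourhoods contain a segment of $L$ of length $2R'$. An element $f$ of $\Gamma$ with axis $L$ must therefore shift the sequence $(\mathcal A_k)$. Since $f$ preserves crossings, the shift is by an even number $2m$. Then $w^{-m}f$ preserves both $\mathcal A_0$ and $\mathcal A_1$, so it fixes their intersection point and is the identity. Thus $w$ is primitive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}: part I]
Let $X_0$ be a point of Teichm\"uller space, with length function $\ell_0$. Let $p$, $u$, and $z$ be elements of the fundamental group that represent three distinct curves of a pants decomposition. Let $\mathcal K$ be a small closed square centred at $X_0$, obtained by varying the Fenchel--Nielsen coordinates $\ell(p)$ and $\ell(u)$ and fixing all the others, including $\ell(z)$. We will find a point of $\mathcal K$ at which Lemma~\ref{lem:criterion} applies.

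Write $g^+$ and $g^-$ for the attracting and repelling fixed points of $g$, regarded also as lines in $\mathbb R^2$. The six points $p^\pm$, $u^\pm$, $z^\pm$ are distinct. Choose an element $v$ that does not commute with $u$; then neither $v$ nor $v^2$ fixes $u^-$. Orbits are dense in the circle, so we can also choose an element $s$ such that $p^+$ and $z^+$ separate $s(z^+)$ from $z^-$. These properties do not depend on the metric. Represent the five elements by matrices in $\mathrm{SL}_2(\mathbb R)$ that have positive trace and vary continuously over $\mathcal K$.

For a large integer $M$, let $K=\lfloor M\ell(z)/\ell_0(p)\rfloor$ and $N=\lfloor M\ell(z)/\ell_0(u)\rfloor$. Put $P=p^K$, $U=u^N$, and $Z=z^M$, and define
\[
h=PUvU^{-1}Z^{-1},\qquad f_1=PZ^{-1},\qquad f_2=sZ .
\]
All the following estimates are uniform on $\mathcal K$ as $M\to\infty$. We use repeatedly the fact that $e^{-n\ell(g)/2}g^n$ tends to the projection with image $g^+$ and kernel $g^-$.

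This fact shows that a suitable multiple of $h$ tends to a matrix of rank one with image $p^+$ and kernel $z^+$. Hence $h$ has unit eigenvectors $e_+$ and $e_-$ whose directions tend to $p^+$ and $z^+$, with eigenvalues $\eta$ and $1/\eta$, where
\[
|\eta|\asymp\|P\|\,\|U\|^2\|Z\| .
\]
We work in the basis $e_+,e_-$, and note that $\Delta=\det(e_+,e_-)$ satisfies $|\Delta|\asymp 1$.

Let $\xi=U^{-1}Z^{-1}e_+$ and $\xi'=U^{-1}P^{-1}e_-$. The directions of both vectors tend to $u^-$, and we have $|\xi|\asymp\|U\|\|Z\|$ and $|\xi'|\asymp\|U\|\|P\|$. The eigenvector equations say that
\[
U^{-1}P^{-1}e_+=\eta^{-1}v\xi\quad\text{and}\quad U^{-1}Z^{-1}e_-=\eta^{-1}v^{-1}\xi'.
\]
Since $f_1=(PU)(ZU)^{-1}$, Cramer's rule gives
\begin{align*}
\Delta a_1&=\det(Z^{-1}e_+,P^{-1}e_-), & \Delta b_1&=\eta^{-1}\det(v^{-1}\xi',\xi'),\\
\Delta c_1&=\eta^{-1}\det(v\xi,\xi), & \Delta d_1&=\eta^{-2}\det(v\xi,v^{-1}\xi').
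\end{align*}
In each determinant the two vectors have distinct limiting directions. Therefore
\[
|a_1d_1|\asymp\|U\|^{-2}\quad\text{and}\quad |b_1/c_1|\asymp\|P\|^2/\|Z\|^2 ,
\]
and the sign of $a_1d_1$ is the same throughout $\mathcal K$ for all large $M$. Replacing $v$ by $v^{-1}$ does not alter the limits of $e_\pm$, $\xi/|\xi|$, or $\xi'/|\xi'|$. As the last two limits are parallel, it reverses the sign of $a_1d_1$. So we can assume that $a_1d_1>0$.

The matrix $f_2/\|Z\|$ tends to a matrix of rank one with image $s(z^+)$ and kernel $z^-$. In our coordinates these two points are the limits of $a_2/c_2$ and $-d_2/c_2$, and by the choice of $s$ they are finite, non-zero, and of opposite signs. So all four entries of $f_2$ are of size $\|Z\|$, and $a_2d_2>0$.

We now have two continuous functions on $\mathcal K$, namely
\begin{align*}
\log(a_1d_1a_2d_2)&=M\ell(z)\bigl(1-\ell(u)/\ell_0(u)\bigr)+O(1),\\
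\log\left|\frac{b_1c_2}{c_1b_2}\right|&=M\ell(z)\bigl(\ell(p)/\ell_0(p)-1\bigr)+O(1).
\end{align*}
For large $M$, the first takes opposite signs on one pair of opposite sides of $\mathcal K$, and the second does so on the other pair. By the Poincar\'e--Miranda theorem they have a common zero. At that point $0<a_1d_1<1$, so Lemma~\ref{lem:criterion} supplies an infinite progression.
\end{proof}

\section{A family of quadrilateral groups}\label{sec:quad}

To finish the proof of Theorem~\ref{thm:closed}, we must show that no infinite progression persists throughout Teichm\"uller space. We test this on a curve of representations that passes through an integral point and also through compact groups of rotations. Groups generated by parabolic matrices have no such compact forms.

For a non-zero real number $t$, give $\mathbb R^3$, with basis $e_0,e_1,e_2$, the bilinear form
\[
\langle x,y\rangle=-x_0y_0+(1+2t)x_1y_1+(1+2/t)x_2y_2 .
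\]
Let $r_1$ and $r_2$ change the signs of $x_1$ and $x_2$, respectively. The vectors $n_3=e_0+e_1$ and $n_4=e_0+e_2$ satisfy $\langle n_3,n_3\rangle=2t$, $\langle n_4,n_4\rangle=2/t$, and $\langle n_3,n_4\rangle=-1$. The reflections in them are
\[
r_3(x)=x-t^{-1}\langle x,n_3\rangle n_3\quad\text{and}\quad r_4(x)=x-t\langle x,n_4\rangle n_4 .
\]
All four reflections have entries in the ring $\mathcal R=\mathbb Z[t,t^{-1}]$.

If $t$ lies in the interval $\mathcal I=(-2,-1/2)$, then the form is negative definite. If $t>0$, then it defines a hyperbolic plane, and the reflections are those in the sides of the compact quadrilateral given in the Klein model $x_0=1$ by
\[
0\leq x_1\leq 1/(1+2t),\qquad 0\leq x_2\leq 1/(1+2/t).
\]
The angle between the third and fourth sides is $\pi/3$, and the other three angles are right angles. By Poincar\'e's polygon theorem, for each $t>0$ we obtain a faithful, discrete, cocompact representation of one fixed Coxeter group.

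Map this group onto $C_2\times C_2\times S_3$ by sending $r_1$ and $r_2$ to generators of the first two factors, and $r_3$ and $r_4$ to distinct transpositions. The map is injective on vertex stabilisers, and its kernel consists of words of even length. Since the quadrilateral has area $\pi/6$, the kernel is the fundamental group of a closed orientable surface of area $4\pi$, that is, of genus two. Passing to finite covers, we obtain for each genus $g\geq 2$ a surface group $\Pi$ of genus $g$ inside $\mathrm{SL}_3(\mathcal R)$. For $t>0$, let $\ell_t$ be its length function. The matrix of an element $w$ of $\Pi$ has eigenvalues $1$ and $e^{\pm\ell_t(w)}$.

We will move from complex values of $t$ to values in $\mathcal I$ by Galois conjugation. Let $\mathrm h$ denote the absolute logarithmic Weil height. Given a non-constant $S\in\mathcal R$ and a non-zero algebraic number $\theta$, define $\mathrm h_S(\theta)=\mathrm h(E)$, where $E+1/E=S(\theta)$. We need the following special case of the equidistribution theorem for small points, which generalises Bilu's theorem \cite{Bi}. It is \cite[Theorem~3.1]{Yu} applied to the pull-back by $S$ of the canonically metrised line bundle of the map $z\mapsto z^2-2$.

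\begin{theorem}\label{thm:equi}
If $\theta_1,\theta_2,\dotsc$ are distinct algebraic numbers with $\mathrm h_S(\theta_j)\to0$, then their Galois orbits equidistribute with respect to the normalised pull-back by $S$ of the arcsine measure on $[-2,2]$.
\end{theorem}

This measure has support $S^{-1}([-2,2])$, so we obtain the following corollary.

\begin{corollary}\label{cor:equi}
Let $\mathcal D$ be an open disc that meets $S^{-1}([-2,2])$. There is a number $\varepsilon>0$ such that all but finitely many algebraic numbers $\theta$ with $\mathrm h_S(\theta)<\varepsilon$ have a conjugate in $\mathcal D$.
\end{corollary}

\section{Proof of Theorem~\ref{thm:closed}: part II}\label{sec:null}

The remaining assertion of Theorem~\ref{thm:closed} will follow quickly from the next result.

\begin{theorem}\label{thm:nofamily}
There is no sequence $w_0,w_1,\dotsc$ of primitive elements of $\Pi$, representing distinct unoriented closed geodesics, such that $\ell_t(w_{k-1})+\ell_t(w_{k+1})=2\ell_t(w_k)$ for all $k\geq 1$ and all $t>0$.
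\end{theorem}

Suppose that there is such a sequence. Then $\ell_t(w_k)=\ell_t(w_0)+k\delta(t)$, and $\delta(t)>0$ because only finitely many closed geodesics have length below a given bound. Let $M_k\in\mathrm{SL}_3(\mathcal R)$ be the matrix of $w_k$. Define
\[
P_k=\tr M_k-1=2\cosh\ell_t(w_k),\qquad S=2\cosh\delta(t),\qquad S_k=2\cosh k\delta(t).
\]
Then $P_k\in\mathcal R$, and $S_k$ is a monic integer polynomial in $S$ of degree $k$ when $k\geq1$. The addition formulae give
\begin{gather}
P_{k+1}+P_{k-1}=SP_k,\label{eq:rec}\\
P_0^2+P_k^2+S_k^2-P_0P_kS_k=4.\label{eq:cayley}
\end{gather}
By \eqref{eq:rec}, $S\in\mathbb Q(t)$. The functions $e^{\pm\ell_t(w_0)}$ and $e^{\pm\ell_t(w_1)}$ are integral over $\mathcal R$, and hence so is $S$. As $\mathcal R$ is integrally closed, $S\in\mathcal R$, and both equations are identities in $\mathcal R$. From \eqref{eq:cayley} we see that, under any homomorphism from $\mathcal R$ to a field,
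\begin{equation}\label{eq:implies}
P_k=\pm2\quad\text{implies}\quad S_k=\pm P_0 .
\end{equation}

For $t\in\mathcal I$ the matrices $M_k(t)$ are rotations, so $|P_k(t)|\leq 2$. Solving \eqref{eq:cayley} with $k=1$ shows that $|S(t)|\leq 2$ there too. Since $S(t)>2$ and $P_k(t)>2$ for $t>0$, none of these Laurent polynomials is constant.

\begin{lemma}\label{lem:zeros}
There is a finite Galois-invariant set $\Sigma$ of algebraic numbers such that the following holds for all large $k$. Each zero $\theta\in\mathbb C\setminus\{0\}$ of $P_k^2-4$ that is not in $\Sigma$ has multiplicity two, and satisfies $M_k(\theta)=M_k(\theta)^{-1}$. The multiplicities of the zeros in $\Sigma$ are bounded independently of $k$.
\end{lemma}

\begin{proof}
Choose a point of $\mathcal I$ at which $P_0^2-4$, $S^2-4$, and $S'$ are non-zero, and a small disc $\mathcal D$ centred there with $\mathcal D\cap\mathbb R\subset\mathcal I$. On $\mathcal D$ we can write $P_0=2\cos\phi$ and $S=2\cos\psi$, where $\phi$ and $\psi$ are holomorphic and are real on the real axis. By \eqref{eq:cayley} we can choose the sign of $\psi$ so that $P_1=2\cos(\phi+\psi)$, and then \eqref{eq:rec} gives $P_k=2\cos(\phi+k\psi)$. Shrink $\mathcal D$ so that $\phi'$ is bounded and $\operatorname{Re}\psi'$ is bounded away from $0$. For large $k$, the real part of the derivative of $\phi+k\psi$ has constant sign, so this function is injective on $\mathcal D$. It commutes with complex conjugation, so it takes real values only at real points. Hence the zeros of
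\[
P_k^2-4=-4\sin^2(\phi+k\psi)
\]
in $\mathcal D$ lie in $\mathcal I$ and have multiplicity two. At such a zero, $M_k$ is a rotation through $0$ or $\pi$, so $M_k=M_k^{-1}$. The multiplicity and this last equation are both preserved by Galois conjugation.

Now let $\theta$ be any zero of $P_k^2-4$, and write $S(\theta)=E+1/E$. By \eqref{eq:implies}, $E^k+E^{-k}=\pm P_0(\theta)$. A rational function of degree $m$ multiplies heights by $m$, up to a bounded error, and $S$ is not constant. Therefore
\[
2k\,\mathrm h(E)=\mathrm h(P_0(\theta))+O(1)=O(\mathrm h(\theta)+1)=O(\mathrm h(E)+1),
\]
with constants independent of $k$ and $\theta$. So $\mathrm h_S(\theta)=O(1/k)$ for large $k$. By Corollary~\ref{cor:equi}, $\theta$ then has a conjugate in $\mathcal D$, unless it belongs to a fixed finite Galois-invariant set $\Sigma$.

Finally, let $\theta\in\Sigma$, and put $t=\theta+s^2$. Near $s=0$, equations \eqref{eq:rec} and \eqref{eq:cayley} give $P_k=F_k+1/F_k$, where $F_k=F_0E^k$, the functions $F_0$ and $E$ are holomorphic in $s$ and non-zero, and $E$ is not constant. We have $P_k^2-4=(F_k^2-1)^2/F_k^2$. The order of $F_k^2-1$ at $s=0$ is at most one more than that of
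\[
F_k'/F_k=F_0'/F_0+kE'/E,
\]
and the latter order is at most that of $E'/E$, except for at most one value of $k$.
\end{proof}

The \emph{content} of an element of $\mathcal R$ is the greatest common divisor of its coefficients.

\begin{lemma}\label{lem:content}
The content of $P_k^2-4$ is bounded along an infinite sequence of values of $k$.
\end{lemma}

\begin{proof}
Suppose that a prime $p$ divides this content. Then $P_k\equiv\pm2\pmod p$, so $S_k\equiv\pm P_0\pmod p$, by \eqref{eq:implies}. If $S$ is not constant modulo $p$, then the reduction of $S_k$ contains a power $t^j$ with $|j|\geq k$. This is impossible once $k$ exceeds the absolute values of all the exponents in $P_0$. So, for large $k$, the prime $p$ belongs to the finite set $\mathcal Q$ of primes modulo which $S$ is constant.

Choose $m$ such that $p^m$ does not divide the content of $P_0^2-4$ for any $p\in\mathcal Q$. For such a prime, the matrix $\bigl(\begin{smallmatrix}S&-1\\1&0\end{smallmatrix}\bigr)$ of the recurrence \eqref{eq:rec} has finite order modulo $p$, and hence modulo $p^m$. If $k$ is a multiple of all these orders, then $P_k\equiv P_0\pmod{p^m}$ for each $p\in\mathcal Q$. If $k$ is also large, then the content of $P_k^2-4$ divides $\prod_{p\in\mathcal Q}p^m$.
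\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nofamily}]
Let $k$ run through large terms of the sequence in Lemma~\ref{lem:content}. Let $V_k$ be a primitive integer polynomial whose roots, all simple, are the zeros of $P_k^2-4$ in $\mathbb C\setminus(\Sigma\cup\{0\})$. By Lemma~\ref{lem:zeros} and Gauss's lemma,
\[
P_k^2-4=Q_kV_k^2\quad\text{and}\quad M_k-M_k^{-1}=V_kY_k,
\]
where $Q_k\in\mathcal R$ and $Y_k$ is a matrix over $\mathcal R$. The Laurent polynomial $Q_k$ has bounded content, and its non-zero roots lie in $\Sigma$ and have bounded multiplicities. So, up to powers of $t$, there are only finitely many possibilities for $Q_k$, and the integers $Q_k(1)$ are bounded.

Now put $t=1$. Then $\Pi$ acts by integer matrices, and $Y_k(1)$ is an integer matrix. Let $X_k$ be the infinitesimal generator of unit-speed translation along the axis of $w_k$, so that $X_k$ has eigenvalues $0$ and $\pm1$. We have $M_k-M_k^{-1}=2\sinh\ell_1(w_k)\,X_k$, so
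\[
Y_k(1)=\pm\sqrt{Q_k(1)}\,X_k\neq0 .
\]
The surface is compact, so we can conjugate each $w_k$ within $\Pi$ to make its axis meet a fixed compact set. The corresponding conjugates of $X_k$ are bounded. Hence the conjugates of $Y_k(1)$ are bounded integer matrices, and only finitely many of them occur. But each of them determines the axis. So infinitely many of the $w_k$ represent the same unoriented closed geodesic, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}: part II]
Identify the fundamental group of the surface with $\Pi$. Each $\ell_t$, for $t>0$, is then the length function of a point of Teichm\"uller space. For each triple $w,w',w''$ of non-trivial elements, the function $\ell(w)-2\ell(w')+\ell(w'')$ is real analytic on Teichm\"uller space, which is connected. Let $\mathcal N$ be the union of the zero sets of those functions of this form that do not vanish identically. It is a countable union of proper real-analytic subsets.

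Suppose that a surface outside $\mathcal N$ has primitive elements $w_0,w_1,\dotsc$ whose lengths form an arithmetic progression. Then $\ell(w_{k-1})+\ell(w_{k+1})=2\ell(w_k)$ on the whole of Teichm\"uller space. The $w_k$ represent distinct primitive closed geodesics, and this property does not depend on the metric. This contradicts Theorem~\ref{thm:nofamily}.
\end{proof}

\section{The theta group and the group $G_{18}$}\label{sec:theta}

The calculations of Section~\ref{sec:rosen} apply equally to the group generated by $\sigma$ and $z\mapsto z+\lambda$ for any real $\lambda\geq 2$. In that case $\rho$ has infinite order, and convergence follows from the \'Sleszy\'nski--Pringsheim theorem. For the theta group, where $\lambda=2$, we obtain infinitely many inequivalent periodic even-integer continued fractions in $\mathbb Q(\sqrt{65})$, with partial quotients in $\{\pm2,\pm4,\pm8\}$.

Theorem~\ref{thm:identity} also isolates what is special about $q=18$. Winsor's unit $\eta=2\lambda_{18}^4-4\lambda_{18}^2+1$ satisfies $\eta-1/\eta=4\lambda_{18}^2$. So $1+4\lambda_{18}^4$ is a square in $\mathbb Q(\lambda_{18}^2)$, and the quadratic extension in Theorem~\ref{thm:rosen} collapses. That one coincidence accounts for his infinitely many orbits. Our results do not settle Rosen's problem of describing the cusps of $G_q$, nor Winsor's question of whether there are infinitely many orbits in $\lambda_q\mathbb Q(\lambda_q^2)$ whenever $\mathbb Q(\lambda_q^2)$ has degree at least three.

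\begin{thebibliography}{99}

\bibitem{ArSc} P. Arnoux and T. A. Schmidt, Veech surfaces with nonperiodic directions in the trace field, \emph{J. Mod. Dyn.} 3 (2009), 611--629.

\bibitem{Bi} Y. Bilu, Limit distribution of small points on algebraic tori, \emph{Duke Math. J.} 89 (1997), 465--476.

\bibitem{Ho} R. D. Horowitz, Characters of free groups represented in the two-dimensional special linear group, \emph{Comm. Pure Appl. Math.} 25 (1972), 635--649.

\bibitem{LaMc} J.-F. Lafont and D. B. McReynolds, Primitive geodesic lengths and (almost) arithmetic progressions, \emph{Publ. Mat.} 63 (2019), 183--218.

\bibitem{Le} A. Leutbecher, \"Uber die Heckeschen Gruppen $G(\lambda)$. II, \emph{Math. Ann.} 211 (1974), 63--86.

\bibitem{Mc} C. T. McMullen, Uniformly Diophantine numbers in a fixed real quadratic field, \emph{Compos. Math.} 145 (2009), 827--844.

\bibitem{Me} P. Mercat, Construction de fractions continues p\'eriodiques uniform\'ement born\'ees, \emph{J. Th\'eor. Nombres Bordeaux} 25 (2013), 111--146.

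\bibitem{Mi} N. Miller, Arithmetic progressions in the primitive length spectrum, preprint, 2016.

\bibitem{Ra} B. Randol, The length spectrum of a Riemann surface is always of unbounded multiplicity, \emph{Proc. Amer. Math. Soc.} 78 (1980), 455--456.

\bibitem{Ro} D. Rosen, A class of continued fractions associated with certain properly discontinuous groups, \emph{Duke Math. J.} 21 (1954), 549--563.

\bibitem{ScSh} T. A. Schmidt and M. Sheingorn, Length spectra of the Hecke triangle groups, \emph{Math. Z.} 220 (1995), 369--397.

\bibitem{ShWa} I. Short and M. Walker, Geodesic Rosen continued fractions, arXiv:1310.1585.

\bibitem{Wil} S. M. J. Wilson, Limit points in the Lagrange spectrum of a quadratic field, \emph{Bull. Soc. Math. France} 108 (1980), 137--141.

\bibitem{Wi} K. Winsor, Hecke triangle groups and special hyperbolic elements, arXiv:2605.30064.

\bibitem{Yu} X. Yuan, Big line bundles over arithmetic varieties, \emph{Invent. Math.} 173 (2008), 603--649.

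\end{thebibliography}

\end{document}
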